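# Sharp collar lemmas for partially hyperconvex and positive surface group representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyrer and Pozzetti proved a collar lemma comparing a weight length and a root length, under eight hyperconvexity hypotheses. Under weaker hypotheses we prove the inequality $\sinh(\ell/2)\sinh(\alpha/2)>1$, which more than doubles their lower bound. We prove the same inequality for all $\Theta$-positive representations. For Hitchin representations we also obtain a bound involving all positive roots, and we show that it is optimal up to an additive constant when the crossed curve has bounded length.

## 1. Introduction

Let $S$ be a closed oriented surface of genus at least $2$, and let $\Gamma=\pi_1S$. A tuple of distinct points of the circle $\partial\Gamma$ is *cyclically ordered* if it is ordered for one of the two orientations. Nontrivial elements $g,h\in\Gamma$ are *linked* if their fixed points $(g_-,h_-,g_+,h_+)$ are cyclically ordered.

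Let $E=\mathbb R^d$ and $\rho:\Gamma\to\mathrm{SL}(E)$. Order the eigenvalues $\lambda_i$ of $\rho(g)$ by non-increasing modulus, and put
$$\alpha_k(g)=\log\left|\frac{\lambda_k}{\lambda_{k+1}}\right|,\qquad \ell_k(g)=\log\left|\frac{\lambda_1\cdots\lambda_k}{\lambda_d\cdots\lambda_{d-k+1}}\right|.$$

If $\rho$ is $j$-Anosov, write $x^j\in \mathrm{Gr}_j(E)$ for the image of $x\in\partial\Gamma$ under the boundary map. The representation has *property $H_k$* if it is $\{k-1,k,k+1\}$-Anosov and the sum $x^k+(y^k\cap z^{d-k+1})+z^{d-k-1}$ is direct for all distinct $x,y,z$.

Call two pairs $L=(x,y)$ and $L'=(x',y')$ *parallel* if $(x,x',y',y)$ is cyclically ordered. Their $j$-th cross ratio is
$$B_j(L,L')=\left|\frac{(x^{d-j}\wedge y'^{\,j})\,(x'^{\,d-j}\wedge y^j)}{(x^{d-j}\wedge y^j)\,(x'^{\,d-j}\wedge y'^{\,j})}\right|,\qquad B_0=B_d=1 .$$
Properties $H_j$ and $H_{d-j}$ together imply $B_j>1$ on parallel pairs [BP1, Theorem 1.3].

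### Known results

The best collar lemmas we know that control a root all state that, for linked $g,h$,
$$\ell(g)>-\log\big(1-e^{-\alpha(h)}\big).\tag{1}$$

* Lee and Zhang [LZ] proved (1) for Hitchin representations, with $\ell=\ell_1$ and any $\alpha=\alpha_j$.
* Beyrer and Pozzetti [BP1, Theorem 1.1] proved (1) with $(\ell,\alpha)=(\ell_k,\alpha_k)$. They assume $H_{k-1},H_k,H_{k+1},H_{d-k-1},H_{d-k},H_{d-k+1}$ and two further transversality properties $C_{k-1},C_k$.
* Beyrer, Guichard, Labourie, Pozzetti and Wienhard [BGLPW] proved (1) for all $\Theta$-positive representations, with $(\ell,\alpha)=(\ell_\theta,\theta)$ as in Theorem B below. This extends [BP2].

Burger and Pozzetti [BuP] proved an earlier collar lemma for maximal representations. Sharp inequalities between two *weight* lengths are known in rank two, by domination arguments [Th, CTT]. These do not detect a single small root of $h$, and we do not claim to improve them.

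### New results

Put $w(a)=\operatorname{arcsinh}\big(1/\sinh(a/2)\big)=\log\coth(a/4)$. We replace (1) by
$$\sinh\frac{\ell(g)}2\,\sinh\frac{\alpha(h)}2>1,\qquad\text{that is,}\qquad \ell(g)>2w(\alpha(h)).\tag{2}$$
Since
$$2w(a)=-2\log(1-e^{-a})+4\log(1+e^{-a/2}),$$
the bound (2) is always more than twice the bound (1). For large $a$ it is asymptotic to $4e^{-a/2}$ instead of $e^{-a}$.

We also count crossings. A *crossing sequence* for $g$ is a tuple $(h_1,\dots,h_n)$ of one of the following two kinds.

1. $n=1$, and $h_1$ is any element linked with $g$.
2. $\mathcal C$ is a union of disjoint simple closed geodesics for a hyperbolic metric on $S$, and $n=i(g,\mathcal C)\ge1$. The $h_i$ generate the stabilizers of $n$ consecutive lifts of $\mathcal C$ met by the oriented axis of $g$. They are chosen with all attracting points on the same side of that axis.

The general form of (2) is
$$\ell(g)>2\sum_{i=1}^n w(\alpha(h_i))\quad\text{for every crossing sequence for } g.\tag{3}$$

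**Theorem A.** *Suppose that $\rho:\Gamma\to\mathrm{SL}(E)$ has properties $H_k$ and $H_{d-k}$, and that $B_{k-1}B_{k+1}\ge1$ on parallel pairs. Then (2) and (3) hold with $(\ell,\alpha)=(\ell_k,\alpha_k)$.*

The six properties $H_j$ assumed in [BP1] imply these hypotheses, and $C_{k-1},C_k$ are not needed.

The hypotheses are strictly weaker than those of [BP1]. Compose a Fuchsian representation with the sum of the irreducible representations of $\mathrm{SL}_2(\mathbb R)$ of dimensions $2k+3$ and $1$. The result has $H_k$ and $H_{d-k}$ [BP1, §4.3], and its cross ratios $B_{k\pm1}$ are those of the first summand. It is not $(k+2)$-Anosov, so $H_{k+1}$ fails.

For the next theorem, let $G$ be a connected semisimple Lie group with finite centre and a $\Theta$-positive structure. For $\theta\in\Theta$, let $\theta(g)$ and $\omega_\theta(g)$ be the values of the root and of its fundamental weight on the Jordan projection of $\rho(g)$. Put $\ell_\theta(g)=\omega_\theta(g)+\omega_\theta(g^{-1})$.

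**Theorem B.** *If $\rho:\Gamma\to G$ is $\Theta$-positive and $\theta\in\Theta$, then (2) and (3) hold with $(\ell,\alpha)=(\ell_\theta,\theta)$.*

If $\rho$ is Hitchin and $h\neq1$, then $\rho(h)$ has, up to sign, eigenvalues $\lambda_1>\dots>\lambda_d>0$. For $I\subset\{1,\dots,d\}$ put
$$D_I(h)=\prod_{i\in I,\ j\notin I}\frac{\max(\lambda_i,\lambda_j)}{|\lambda_i-\lambda_j|},\qquad \mathcal D_k(h)=\max_{|I|=k}D_I(h).$$

**Theorem C.** *Let $\rho:\Gamma\to\mathrm{PSL}_d(\mathbb R)$ be Hitchin, and let $g,h$ be linked.*

*(a) Inequality (2) holds with $(\ell,\alpha)=(\ell_1,\alpha_j)$, for every $j$.*

*(b) $\ell_k(g)>2\log\mathcal D_k(h)$ for $1\le k\le d-1$. More generally, $\ell_k(g)>2\sum_i\log D_I(h_i)$ for every crossing sequence and every $I$ with $|I|=k$.*

**Theorem D.** *Let $g,h$ be represented by simple loops that meet once, transversally at the base point, and let $r>1$. There is a constant $C$ with the following property. Every tuple $\lambda_1>\dots>\lambda_d>0$ with product $1$ and $\lambda_1/\lambda_d\le r$ is the spectrum of $\rho(h)$ for a Hitchin representation $\rho$ such that*
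$$\ell_k(g)\le 2\log\mathcal D_k(h)+C\quad\text{for all }k.$$

For example, Theorem C gives
$$\ell_k(g)>-2k(d-k)\log\big(1-e^{-\ell_1(h)}\big).$$
As $\ell_1(h)\to0$, this raises the coefficient of $\log(1/\ell_1(h))$ from the value $1$ given by (1) to the optimal value $2k(d-k)$.

**Sharpness.** For $d=2$, inequality (2) is the classical collar inequality, which is sharp for every value of $\alpha(h)$ [Bu]. For any $d$ and $k$, apply Theorem D with $\alpha_k(h)\to0$ and the other gaps fixed. This gives $\ell_k(g)\le2w(\alpha_k(h))+O(1)$, so in this regime Theorem A is optimal up to an additive constant. We do not determine that constant for $d>2$.

Theorem B is sharp for maximal representations in every $\mathrm{Sp}(2n,\mathbb R)$. Take a maximal direct sum $\rho_1\oplus\rho_2^{\oplus(n-1)}$ of Fuchsian representations with length functions $l_1,l_2$. Then $\ell_\theta=l_1+(n-1)l_2$ and, for $n\geq2$, $\theta=\min(l_1,l_2)$. Choose $\rho_1$ nearly extremal for a pair of simple curves $g,h$, and let $l_2(g)\to0$, which forces $l_2(h)\to\infty$.

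## 2. A criterion for the sharp inequality

Given $g\ne1$, write $(x,y)\prec(x',y')$ if $(g_-,x,x',g_+,y',y)$ is cyclically ordered. Given a crossing sequence, put $h_{n+1}=gh_1g^{-1}$ and $L_i=((h_i)_-,(h_i)_+)$. Then $L_1\prec\dots\prec L_{n+1}=gL_1$.

**Lemma 1.** *For $1\le i\le n$ there are pairs $N_i=(x_i,h_ix_i)$ and $N_i'=(x_i',h_{i+1}x_i')$ with*
$$L_i\prec N_i\prec N_i'\prec L_{i+1}.$$

*Proof.* Use an auxiliary hyperbolic metric on $S$, with length function $l$, and view pairs as oriented geodesics of $\mathbb H^2$. We claim that
$$\operatorname{dist}(L_i,L_{i+1})>w(l(h_i))+w(l(h_{i+1})).\tag{4}$$
For a sequence of the second kind this is the classical collar theorem: the closed collars of these widths are embedded and pairwise disjoint [Bu, Theorem 4.1.1].

For the first kind, let $\vartheta$ be the angle between the axes of $g$ and $h=h_1$. In $\mathrm{SL}_2(\mathbb R)$ we have
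$$\operatorname{tr}[g,h]=2-4\sinh^2\tfrac{l(g)}2\,\sinh^2\tfrac{l(h)}2\,\sin^2\vartheta .$$
The commutator is hyperbolic, so its trace is less than $-2$. Hence $\sinh\frac{l(g)}2\sin\vartheta>\sinh w(l(h))$.

Let $m$ be the midpoint of the segment of the axis of $g$ between $L_1$ and $gL_1$. The half-turn about $m$ exchanges these two geodesics, so their distance is $2\operatorname{dist}(m,L_1)$. Since $\sinh\operatorname{dist}(m,L_1)=\sinh\frac{l(g)}2\sin\vartheta$, we obtain (4).

Next, the geodesics $(x,hx)$ are exactly the geodesics at distance $w(l(h))$ from the axis of $h$, oriented parallel to it. Indeed, if $h$ is $\zeta\mapsto e^l\zeta$ on the upper half-plane, the distance from the axis to $(x,cx)$, $c>1$, has hyperbolic cosine $(c+1)/(c-1)$, while $\cosh w(l)=\coth(l/2)$.

Take for $N_i$ and $N'_i$ the geodesics orthogonal to the common perpendicular segment of $L_i$ and $L_{i+1}$, at distance $w(l(h_i))$ from $L_i$ and $w(l(h_{i+1}))$ from $L_{i+1}$ respectively. By (4) they occur in the required order. ∎

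Now let $\Gamma$ act projectively on a real vector space $V$. Let $\xi:\partial\Gamma\to\mathbb P(V)$ and $\xi^*:\partial\Gamma\to\mathbb P(V^*)$ be equivariant maps that send attracting fixed points to attracting fixed points. Choose representative vectors, put
$$f(x,y)=|\langle\xi^*(x),\xi(y)\rangle|,$$
and assume that $f(x,y)\ne0$ for $x\neq y$. Let $\ell(g)$ be the logarithm of the ratio between the largest and smallest eigenvalue moduli of $g$ on $V$. Define
$$B\big((x,y),(x',y')\big)=\frac{f(x,y')f(x',y)}{f(x,y)f(x',y')},\qquad F_z(x,y)=\frac{f(x,y)}{f(x,z)f(z,y)} .$$
The function $B$ is symmetric in its two arguments and independent of the representatives. The function $F_z$ is well defined up to a constant factor.

**Proposition 2.** *Let $\alpha:\Gamma\setminus\{1\}\to(0,\infty)$ be invariant under conjugation. Assume the following three conditions.*

**(P)** *$B>1$ on parallel pairs.*

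**(S)** *If $(x,x',z,y',y)$ is cyclically ordered, then*
$$F_z(x,y)+F_z(x',y')\ge F_z(x,y')+F_z(x',y).$$

**(R)** *For $h\ne1$ and $x\ne h_\pm$,*
$$B\big((h_-,h_+),(x,hx)\big)\ge(1-e^{-\alpha(h)})^{-1}.$$

*Then (3), and in particular (2), holds.*

*Proof.* Let $F=F_{g_+}$. For $L=(x,y)\prec L'=(x',y')$ put $\delta(L,L')=\log\big(F(L')/F(L)\big)$. This quantity is additive along chains. It is positive by (P), because
$$F(L')/F(L)=B\big((x,y),(x',g_+)\big)\,B\big((x',y),(g_+,y')\big).$$

Lift $g$ to $\mathrm{GL}(V)$, with extreme eigenvalue moduli $\Lambda_{\max}$ and $\Lambda_{\min}$. Use the representatives $g\xi^*(x)$ and $g\xi(y)$ at $gx$ and $gy$. Then
$$f(gx,gy)=f(x,y),\quad f(gx,g_+)=\Lambda_{\max}^{-1}f(x,g_+),\quad f(g_+,gy)=\Lambda_{\min}f(g_+,y).$$
Therefore $\delta(L,gL)=\ell(g)$.

By (S) and the inequality of arithmetic and geometric means,
$$F(L)+F(L')\ge2\sqrt{F(x,y')F(x',y)}=2\sqrt{B(L,L')F(L)F(L')}.$$
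This says that $\cosh^2(\delta(L,L')/2)\ge B(L,L')$. Since $\cosh^2(w(a)/2)=(1-e^{-a})^{-1}$, condition (R) gives
$$\delta(L_i,N_i)\ge w(\alpha(h_i)),\qquad \delta(N_i',L_{i+1})\ge w(\alpha(h_{i+1})).$$
Add these inequalities and $\delta(N_i,N_i')>0$ over $i=1,\dots,n$. The left sides sum to $\delta(L_1,gL_1)=\ell(g)$, and $\alpha(h_{n+1})=\alpha(h_1)$. ∎

## 3. Proof of Theorem A

Take $V=\Lambda^kE$, with $\xi(y)=\Lambda^ky^k$ and $\xi^*(x)=\Lambda^k(x^{d-k})^\perp$. Then $\ell=\ell_k$, $B=B_k$ and $f(x,x)=0$. Condition (P) holds by [BP1, Theorem 1.3].

We use the following result of Pozzetti, Sambarino and Wienhard ([PSW, Proposition 8.11], as recalled in [BP1, §4.1]).

> Under $H_j$, the curve $\{x^j:x\in\partial\Gamma\}$ is a $C^1$ submanifold of $\mathrm{Gr}_j(E)$. At $x^j$ it is tangent to the pencil $\{Z:x^{j-1}\subset Z\subset x^{j+1}\}$.

So the images of $\xi$ and $\xi^*$ are $C^1$ curves. The projective tangent line to the second curve at $\xi^*(x)$ corresponds to the plane
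$$T_x=\Lambda^{k-1}(x^{d-k+1})^\perp\wedge(x^{d-k-1})^\perp\subset V^*.$$
Choose a basis $(a_x,a'_x)$ of $T_x$ with $a_x\in\xi^*(x)$. For $y\ne x$ put
$$P_x(y)=\frac{\langle a_x',\xi(y)\rangle}{\langle a_x,\xi(y)\rangle}.$$
A different choice of basis changes $P_x$ by an affine map. Thus $P_x$ is an affine coordinate on the projective line used in [LZ, BP1].

The next lemma replaces the properties $C_{k-1}$ and $C_k$. The use of Sylvester's identity in its proof is borrowed from the theory of totally positive kernels [Ka].

**Lemma 3.** *Let $x_0\ne x_1$. The function $P_{x_0}$ is continuous and strictly monotone on $\partial\Gamma\setminus\{x_0\}$. On each component $J$ of $\partial\Gamma\setminus\{x_0,x_1\}$, the quotient $f(x_1,y)/f(x_0,y)$ is a convex function of $P_{x_0}(y)$.*

*Proof.* Parametrize the closed arc $\partial\Gamma\setminus J$ by $s\in[0,1]$, from $x_0$ to $x_1$, so that $\xi^*$ becomes a regular $C^1$ curve. Let $a(s)\in V^*$ be a $C^1$ lift. In the same way parametrize $J$ by $t$, increasing from $x_1$ to $x_0$, and take a $C^1$ lift $b(t)\in V$ of $\xi$.

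Put $u(s,t)=\langle a(s),b(t)\rangle$, and scale $b$ so that $u(0,t)=1$. Then $u>0$, and $u_s,u_t,u_{st}$ exist and are continuous. Put
$$W=uu_{st}-u_su_t .$$

*Step 1: the cross ratio of $W$.* Fix $s$ and $t$, corresponding to points $x$ and $y$. By the description of the tangents we can write
$$a=\sigma\wedge\phi_1,\quad a'=\sigma\wedge\phi_2,\quad b=\beta\wedge v_1,\quad b'=\beta\wedge v_2 .$$
Here $\sigma$ and $\sigma\wedge\phi_1\wedge\phi_2$ are Plücker vectors of $(x^{d-k+1})^\perp$ and $(x^{d-k-1})^\perp$. Likewise $\beta$ and $\beta\wedge v_1\wedge v_2$ are Plücker vectors of $y^{k-1}$ and $y^{k+1}$. Sylvester's determinant identity gives
$$W=\langle\sigma,\beta\rangle\,\langle\sigma\wedge\phi_1\wedge\phi_2,\ \beta\wedge v_1\wedge v_2\rangle .$$
This is nonzero by the Anosov property.

For $s<s'$ and $t<t'$, the pairs $(s,t')$ and $(s',t)$ are parallel. By (P) we get $W/u^2=(\log u)_{st}\ge0$, and hence $W>0$. Evaluating on the same pairs, the hypothesis of Theorem A gives
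$$\frac{W(s,t)W(s',t')}{W(s,t')W(s',t)}=B_{k-1}B_{k+1}\ge1.\tag{5}$$

*Step 2: the parameter.* Up to an affine change, $P_{x_0}=u_s(0,t)$ on $J$. Its derivative is $W(0,t)>0$. Since $x_1$ is arbitrary, this proves the first assertion.

We may therefore use $u_s(0,t)$ as the parameter $t$. Then $W(0,t)=1$, and (5) with $s=0$ shows that $W(s',\cdot)$ is non-decreasing for every $s'$.

*Step 3: convexity.* Put $p=u_t/u$. Then $p(0,t)=0$ and $p_s=Wu^{-2}$, so $p(1,t)=\int_0^1Wu^{-2}\,ds$. For $\varepsilon>0$, Step 2 gives
$$p(1,t+\varepsilon)-p(1,t)\ge\int_0^1W(s,t)\big(u(s,t+\varepsilon)^{-2}-u(s,t)^{-2}\big)\,ds .$$
Divide by $\varepsilon$ and let $\varepsilon\to0$. Writing $D_+$ for the lower right Dini derivative in $t$, we get
$$D_+p(1,t)\ge-2\int_0^1Wu^{-2}p\,ds=-\int_0^1(p^2)_s\,ds=-p(1,t)^2 .$$
At $s=1$ it follows that
$$D_+u_t=D_+(up)=up^2+uD_+p\ge0 .$$
A continuous function whose lower right Dini derivative is everywhere non-negative is non-decreasing. So $u_t(1,\cdot)$ is non-decreasing, and $u(1,\cdot)$ is convex. ∎

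**Proof of (R).** Let $P=P_{h_-}$. The map $a\mapsto a\circ\Lambda^k\rho(h)$ preserves $T_{h_-}$. It acts by $\lambda_1\cdots\lambda_k$ on the line $\xi^*(h_-)$, and by $\lambda_1\cdots\lambda_{k-1}\lambda_{k+1}$ on the quotient of $T_{h_-}$ by that line.

Hence $P\circ h$ is an affine function of $P$ with slope $q=\lambda_{k+1}/\lambda_k$. Since $h$ fixes $h_+$,
$$P(hx)=qP(x)+(1-q)P(h_+).$$
The point $hx$ lies between $x$ and $h_+$, so $0<q<1$ and $q=e^{-\alpha_k(h)}$.

The function $\psi=f(x,\cdot)/f(h_-,\cdot)$ vanishes at $x$. By Lemma 3 and continuity, it is convex in $P$ on the closed arc from $x$ to $h_+$ containing $hx$. Therefore $\psi(hx)\le(1-q)\psi(h_+)$. Since $B((h_-,h_+),(x,hx))=\psi(h_+)/\psi(hx)$, this is (R).

**Proof of (S).** Let $(x,x',z,y',y)$ be cyclically ordered. Normalize $P_{x'}$ so that it takes the values $-1,0,c$ at $z,y',y$, where $c>0$. Let $\psi$ and $\chi$ be the multiples of $f(z,\cdot)/f(x',\cdot)$ and $f(x,\cdot)/f(x',\cdot)$ that equal $1$ at $y'$. By Lemma 3, both are convex on $[-1,c]$.

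Put $X=\chi(z)$, $Y=\psi(y)$ and $Z=\chi(y)$. By (P), $X=B((x,y'),(x',z))>1$. Since $\psi(z)=0$, convexity of $\psi$ gives $Y\ge1+c$. Convexity of $\chi$ then gives
$$Z\ge1-c(X-1)\ge1-(X-1)(Y-1)=X+Y-XY .$$
Directly from the definitions,
$$\frac{F_z(x,y')}{F_z(x',y')}=\frac1X,\qquad \frac{F_z(x',y)}{F_z(x',y')}=\frac1Y,\qquad\frac{F_z(x,y)}{F_z(x',y')}=\frac Z{XY}.$$
Dividing $Z+XY\ge X+Y$ by $XY$ gives (S).

Theorem A now follows from Proposition 2. ∎

## 4. Proof of Theorem B

### Facts about positivity

Let $U$ be the unipotent radical of $P_\Theta$, and let $L_\Theta$ be its standard Levi factor. The opposition involution $\iota$ preserves $\Theta$. Let $\infty$ and $o$ be the points of $G/P_\Theta$ fixed by $P_\Theta$ and by the opposite parabolic subgroup. For $\eta\in\Theta$, let $\mathfrak u_\eta$ be the irreducible $L_\Theta$-summand of $\operatorname{Lie}U$ containing the root space $\mathfrak g_\eta$.

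We use the following facts from [GW] and [GLW].

1. For $\eta\in\Theta$, the space $\mathfrak g_\eta$ is a line $\mathbb RX_\eta$. The $L_\Theta^\circ$-orbit of $X_\eta$ generates a closed acute convex cone $c_\eta\subset\mathfrak u_\eta$ with nonempty interior.
2. Let $U^{\ge0}$ be the semigroup generated by the sets $\exp c_\eta$, and let $U^{>0}$ be its interior. Then $U^{>0}$ is dense in $U^{\ge0}$ and stable under left and right multiplication by $U^{\ge0}$. The set $U^{>0}o$ is a connected component of the set of flags transverse to both $o$ and $\infty$.
3. A $\Theta$-positive representation is $\Theta$-Anosov, and its boundary map sends cyclically ordered tuples to positive tuples. After applying an element of $G$, and possibly replacing some $X_\eta$ by $-X_\eta$, a positive tuple has the form $(\infty,o,u_1o,u_1u_2o,\dots)$ with $u_i\in U^{>0}$.

Since $\dim\mathfrak g_\eta=1$, exactly one root of $\mathfrak g_{\mathbb C}$ restricts to $\eta$, and it is simple and real. The corresponding fundamental representation is defined over $\mathbb R$. Its highest restricted weight is $\omega_\eta$, with multiplicity one (see [Ti]). Let $V_\eta$ be its dual. The group $G$ acts on $V_\eta$ up to sign, and $U$ acts linearly.

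Let $v_\eta\in V_\eta$ and $\varphi_\eta\in V_\eta^*$ be lowest weight vectors. Their weights are $-\omega_\eta$ and $-\omega_{\iota\eta}$, and the stabilizer of $o$ preserves both lines. For $u\in U$ put
$$\Delta_\eta(u)=\langle\varphi_\eta,uv_\eta\rangle .$$
The flag $uo$ is transverse to $o$ if and only if $\Delta_\eta(u)\ne0$ for all $\eta\in\Theta$ [GGKW, §3]. Choose signs so that every $\Delta_\eta$ is positive on $U^{>0}$, and write $\Delta=\Delta_\theta$.

Call $X\in c_\eta$ *elementary* if it is a non-negative multiple of an $L_\Theta^\circ$-conjugate of $X_\eta$. These are directions of photons in the sense of [BGLPW], and the idea of moving along photons comes from that paper. By Fact 1 and the Lie product formula, products of exponentials of elementary vectors are dense in $U^{\ge0}$.

By the representation theory of $\mathfrak{sl}_2$, an elementary $X\in c_\eta$ satisfies
$$X^2v_\theta=0,\qquad \varphi_\theta\circ X^2=0,\qquad Xv_{\eta'}=0\ \text{ for }\eta'\ne\eta.\tag{6}$$

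Let $\pi:U\to\mathfrak u_\theta$ send $u$ to the $\mathfrak u_\theta$-component of $\log u$. It is an open $L_\Theta$-equivariant homomorphism with $\pi(U^{\ge0})=c_\theta$. In particular, $\pi(U^{>0})$ lies in the interior of $c_\theta$.

**Lemma 4.** *Let $u\in U^{>0}$ and $a,b\in U^{\ge0}$.*

*(i) $\Delta(aub)+\Delta(u)\ge\Delta(au)+\Delta(ub)$.*

*(ii) If $p\neq0$ is a linear form on $\mathfrak u_\theta$ that is non-negative on $c_\theta$, then*
$$\frac{\Delta(ub)}{\Delta(u)}\ge\frac{p(\pi(ub))}{p(\pi(u))}.$$

*Proof.* (i) Let $e(a,u,b)$ be the left side minus the right side. Then
$$e(a,u,bb')=e(a,u,b)+e(a,ub,b'),\qquad e(a'a,u,b)=e(a,u,b)+e(a',au,b).$$
By induction and density we may assume that $a=e^X$ and $b=e^Y$ with $X,Y$ elementary. By (6),
$$\Delta(e^{sX}ue^{tY})=k_0+k_1s+k_2t+k_3st .$$
This is positive for all $s,t\ge0$. Hence $e(a,u,b)=k_3\ge0$.

(ii) By induction and density we may assume that $b=e^Y$ with $Y\in c_\eta$ elementary. If $\eta\ne\theta$, both sides equal $1$. If $\eta=\theta$, there are $\kappa,\kappa'\ge0$ such that, for all real $t$,
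$$\Delta(ue^{tY})=(1+\kappa t)\Delta(u),\qquad p(\pi(ue^{tY}))=(1+\kappa't)\,p(\pi(u)).$$
The other functions $\Delta_{\eta'}(ue^{tY})$ are constant by (6).

On the interval $\{t:1+\kappa t>0\}$, the flag $ue^{tY}o$ is therefore transverse to $o$ and $\infty$. By Fact 2, $ue^{tY}\in U^{>0}$ on this whole interval. So $1+\kappa't>0$ there, which forces $\kappa'\le\kappa$. ∎

### Verification of the criterion

Take $V=V_\theta$. If $x\in\partial\Gamma$ has flag $\gamma o$ with $\gamma\in G$, put $\xi(x)=\gamma[v_\theta]$ and $\xi^*(x)=\gamma[\varphi_\theta]$. Then $\ell=\ell_\theta$.

At the flag $uo$ use the representatives $uv_\theta$ and $u\varphi_\theta$. Then $f(uo,u'o)=|\Delta(u^{-1}u')|$. The numbers $f(\infty,uo)$ and $f(uo,\infty)$ do not depend on $u\in U$, because $U$ fixes the representatives at $\infty$.

**(S).** Normalize the flags of $(z,x',x,y,y')$ to $(\infty,o,u_1o,u_1u_2o,u_1u_2u_3o)$. Then (S) reads
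$$\Delta(u_2)+\Delta(u_1u_2u_3)\ge\Delta(u_2u_3)+\Delta(u_1u_2),$$
which is Lemma 4(i).

**(P).** This is known from [BGLPW], and it also follows from Lemma 4(ii). Normalize the flags of $(x,x',y',y)$ to $(\infty,o,u_1o,u_1u_2o)$. For every $p$ as in the lemma,
$$B\big((x,y),(x',y')\big)=\frac{\Delta(u_1u_2)}{\Delta(u_1)}\ge\frac{p(\pi(u_1u_2))}{p(\pi(u_1))}>1.\tag{7}$$

**(R).** Use the same normalization for $(h_-,x,hx,h_+)$, and put $u=u_1u_2$. Since $\rho(h)$ fixes $\infty$ and $uo$, we have $\rho(h)=umu^{-1}$ with $m\in L_\Theta$. The equation $\rho(h)o=u_1o$ gives $umu^{-1}m^{-1}=u_1$, that is,
$$mum^{-1}=u_2 .$$
Thus $m$ preserves the component $U^{>0}o$, and so $\operatorname{Ad}(m)$ preserves $c_\theta$.

The attracting flag of $m^{-1}$ is $\infty$, and $\theta$ is the lowest weight of $\mathfrak u_\theta$. Hence the spectral radius of $\operatorname{Ad}(m)$ on $\mathfrak u_\theta$ is $q=e^{-\theta(h^{-1})}$. By the Perron–Frobenius theorem for cones, we can choose $p$ in (7) with $p\circ\operatorname{Ad}(m)=qp$. Then
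$$p(\pi(u_1))=p(\pi(u))-p(\pi(u_2))=(1-q)\,p(\pi(u)).$$
So (7) gives (R) with $\alpha(h)=\theta(h^{-1})$.

Inverting every term of a crossing sequence gives another crossing sequence. Theorem B therefore follows from Proposition 2. ∎

## 5. Proof of Theorem C

### A supermultiplicative matrix

Fix $k$. For a $d\times d$ matrix $M$, let $M_{J,I}$ be the minor with rows $J$ and columns $I$. If $M$ is invertible, define a non-negative matrix indexed by the $k$-subsets of $\{1,\dots,d\}$:
$$R(M)_{JI}=\big|M_{J,I}\,M_{J^c,I^c}/\det M\big|^{1/2}=\big|M_{J,I}\,(M^{-1})_{I,J}\big|^{1/2}.$$
The two expressions agree by Jacobi's identity. The matrix $R(M)$ is unchanged when $M$ is multiplied on either side by an invertible diagonal matrix, and $R(M^{-1})=R(M)^T$.

Inequalities between matrices will be entrywise. Let $\mathcal S$ be the semigroup generated by the invertible bidiagonal matrices with non-negative entries. All minors of its elements are non-negative. For $M,N\in\mathcal S$ we have
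$$R(MN)\ge R(M)R(N),\qquad R(M)\ge\mathrm{Id}.\tag{8}$$
For the first inequality, apply Cauchy–Schwarz to the Cauchy–Binet expansion
$$(MN)_{J,I}(MN)_{J^c,I^c}=\Big(\sum_HM_{J,H}N_{H,I}\Big)\Big(\sum_HM_{J^c,H^c}N_{H^c,I^c}\Big).$$
The second follows from the first, because $R(M)_{II}=1$ when $M$ is triangular.

For $L=(x,y)$, let $\phi^L_i$ be a linear form with kernel $x^{d-i}+y^{i-1}$, where $1\le i\le d$. These forms are a basis of $E^*$, dual to the lines $y^i\cap x^{d-i+1}$. Regard $\phi^L$ as a column. If $\phi^{L'}=M\phi^L$, put $R(L,L')=R(M)$. This does not depend on the scaling of the forms. It is $\Gamma$-invariant, and $R(L',L)=R(L,L')^T$.

Let $\mathsf V(h)=(\lambda_j^{d-i})_{i,j}$ be the Vandermonde matrix of the eigenvalues of $\rho(h)$, and put $R_h=R(\mathsf V(h))$.

**Lemma 5.** *(i) If $L\prec L'\prec L''$, then $R(L,L')\ge\mathrm{Id}$ and $R(L,L'')\ge R(L',L'')R(L,L')$.*

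*(ii) If $x\ne h_\pm$, then $R\big((h_-,h_+),(x,hx)\big)\ge R_h$.*

*Proof.* We adapt knot insertion from spline theory [Bo, Po].

For a multiset $T$ in $\partial\Gamma$, with points $x_i$ of multiplicities $n_i$, put $E(T)=\sum x_i^{n_i}$. Labourie's Frenet property [La, Theorem 1.4] says that, for $|T|\le d$, this sum is direct and depends continuously on $T$.

Fix a point $z$ and a nonzero vector $v\in z^1$, and identify $\partial\Gamma\setminus\{z\}$ with $\mathbb R$. For a multiset $T$ in $\mathbb R$ of size $d-1$, let $\phi_T$ be the form with kernel $E(T)$ and $\phi_T(v)=1$. If $|T|=d-2$, the Frenet property shows that $s\mapsto\phi_{T+s}$ is a continuous injective map from $\mathbb R$ to an affine line. Hence
$$\phi_{T+s}\ \text{ is a convex combination of }\phi_{T+s'}\text{ and }\phi_{T+s''}\quad\text{if } s'\le s\le s''.\tag{9}$$

A *knot sequence* is a tuple
$$K=(s_1\le\dots\le s_{d-1}<s_d\le\dots\le s_{2d-2}).$$
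It defines forms $\phi^K_i=\phi_{\{s_i,\dots,s_{i+d-2}\}}$ for $1\le i\le d$. For $L=(x,y)$ with $x<y$, let $K_L$ consist of $d-1$ copies of $x$ and $d-1$ copies of $y$. Then $\phi^{K_L}=\phi^L$ up to scaling.

*Claim.* If all knots of $K'$ lie in the middle interval $[s_{d-1},s_d]$ of $K$, then $\phi^{K'}=M\phi^K$ with $M\in\mathcal S$.

Suppose we delete $s_1$ and insert a knot $s\in[s_{d-1},s_d)$. The last form does not change. For $i<d$ the new $i$-th form is $\phi_{T+s}$, where $T=\{s_{i+1},\dots,s_{i+d-2}\}$. By (9) it is a convex combination of $\phi_i^K=\phi_{T+s_i}$ and $\phi_{i+1}^K=\phi_{T+s_{i+d-1}}$. So this move multiplies $\phi^K$ by a non-negative bidiagonal matrix. By symmetry, so does deleting $s_{2d-2}$ and inserting a knot in $(s_{d-1},s_d]$.

We pass from $K$ to $K'$ by inserting the first $d-1$ knots of $K'$ in increasing order, and then the remaining knots in decreasing order. In the same way, we can pass from any knot sequence to $K_L$, where $L$ is its middle pair. Hence every $\phi^K$ is a basis, and all these bidiagonal matrices are invertible. This proves the claim.

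For (i), take $z=g_-$ and apply the claim and (8) to $K_L$, $K_{L'}$ and $K_{L''}$.

For (ii), take $z$ in the component of $\partial\Gamma\setminus\{h_\pm\}$ not containing $x$, and orient $\mathbb R$ so that $h_-<x<hx<h_+$. Let
$$K=(h^{2-d}x,\dots,x,\ hx,\dots,h^{d-1}x).$$
By the claim, $\phi^K=M_1\phi^{(h_-,h_+)}$ and $\phi^{(x,hx)}=M_2\phi^K$ with $M_1,M_2\in\mathcal S$.

The basis $(e_j)$ dual to $\phi^{(h_-,h_+)}$ is an eigenbasis of $\rho(h)$, with eigenvalues $\lambda_j$. By equivariance, $\phi^K_i$ is a multiple of $\phi_1^K\circ\rho(h)^{1-i}$. So $M_1=(\phi_i^K(e_j))$ equals $\mathsf V(h)$ up to invertible diagonal factors. By (8), $R(M_2M_1)\ge R(M_1)=R_h$. ∎

### The length bound

Put $Q=R(L_1,gL_1)$. By Lemma 5(i) and invariance, $Q^m\le R(L_1,g^mL_1)$ for $m\ge1$. The right side is $R(M^{-m})$, where $M$ is the matrix of $\rho(g)$ in the basis dual to $\phi^{L_1}$. Its entries are at most $(\|\Lambda^kM^m\|\,\|\Lambda^kM^{-m}\|)^{1/2}$. So the spectral radius of $Q$ is at most $e^{\ell_k(g)/2}$.

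On the other hand, Lemmas 1 and 5 give
$$R(L_i,L_{i+1})\ge R(L_{i+1},N_i')^T\,R(N_i,N_i')\,R(L_i,N_i)\ge R_{h_{i+1}}^TR_{h_i}.$$
The spectral radius is monotone on non-negative matrices. Therefore
$$e^{\ell_k(g)/2}\ge\operatorname{spr}\big(R_{h_{n+1}}^TR_{h_n}\cdots R_{h_2}^TR_{h_1}\big).\tag{10}$$
For a linked pair $g,h$, this reads $e^{\ell_k(g)/2}\ge\|R_h\|^2$, with the Euclidean operator norm.

It remains to estimate the entries of $R_h$. Let $J=\{j_1<\dots<j_m\}$ and $I=\{i_1<\dots<i_m\}$. The minor $\mathsf V(h)_{J,I}$ is the product of a Schur polynomial and the Vandermonde determinant in the variables $(\lambda_i)_{i\in I}$. A Schur polynomial has non-negative coefficients and leading coefficient $1$. Thus
$$\mathsf V(h)_{J,I}\ge\prod_{a=1}^m\lambda_{i_a}^{d-j_a}\prod_{a<b}\Big(1-\frac{\lambda_{i_b}}{\lambda_{i_a}}\Big)>0,\tag{11}$$
and the first inequality is an equality for the full determinant.

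**Part (b).** By (11), all entries of $R_h$ are positive and $(R_h)_{II}^2\ge D_I(h)$. Since $R_{h_{n+1}}=R_{h_1}$, the $(I,I)$ entry of the product in (10) is strictly larger than $\prod_iD_I(h_i)$. The spectral radius of a non-negative matrix is at least each of its diagonal entries. This proves (b).

**Part (a).** The case $d=2$ is classical, so let $d\ge3$. Take $k=1$ and put $q=\lambda_{j+1}/\lambda_j$. If $\{i,i'\}=\{j,j+1\}$, then (11) gives
$$(R_h)_{ii}^2\ge D_{\{i\}}(h)>\frac1{1-q},\qquad (R_h)_{i'i}^2\ge q\,D_{\{i\}}(h)>\frac q{1-q}.$$
Restricting to this $2\times2$ block,
$$e^{\ell_1(g)/2}\ge\|R_h\|^2>\frac{(1+\sqrt q)^2}{1-q}=\coth\frac{\alpha_j(h)}4=e^{w(\alpha_j(h))}.$$
This is (2). ∎

## 6. Proof of Theorem D

Put $h'=ghg^{-1}$. Then $h$ and $h'$ generate the fundamental group of a pair of pants $\Pi\subset S$, two of whose boundary curves are glued along $h$. Extend to a pants decomposition of $S$, and cut each pair of pants into two spiralling ideal triangles. We use two known facts.

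* The logarithmic spectra of the pants curves, which range freely over the open Weyl chamber, extend to global coordinates on the Hitchin component. These coordinates are a linear reparametrization of the triangle and shear invariants of Bonahon and Dreyer ([BD] and [Zh, Proposition 3.5]).
* The triangle and shear invariants of a finite triangulated polygon give a homeomorphism from the space of positive configurations of flags at its vertices, modulo $\mathrm{PGL}_d(\mathbb R)$, onto a Euclidean space. In a positive configuration, the lines of any $d$ of the flags are independent [FG].

Let the spectrum $\lambda$ of $h$ vary subject to $\lambda_1/\lambda_d\le r$, and keep all other coordinates fixed. All bounds below are uniform in $\lambda$. By the first fact, the triangle and shear invariants in $\Pi$ are bounded.

Fix a vertex $x$ of the lifted triangulation of $\Pi$ that is fixed by neither $h$ nor $h'$. By the second fact, after conjugating $\rho$, the two tuples of lines
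$$\big((h^ix)^1\big)_{0\le i\le d+1},\qquad \big((h'^{\,i}x)^1\big)_{0\le i\le d+1}$$
stay in a compact set of tuples in general position.

A projective map is determined by the image of a projective frame. So the lifts of $\rho(h)$ and $\rho(h')$ with positive eigenvalues stay in a compact subset of $\mathrm{SL}_d(\mathbb R)$. For a unit vector $v\in x^1$, the matrices
$$A=\big(v,\rho(h)v,\dots,\rho(h)^{d-1}v\big),\qquad A'=\big(v,\rho(h')v,\dots,\rho(h')^{d-1}v\big)$$
therefore stay in a compact subset of $\mathrm{GL}_d(\mathbb R)$.

Both $A^{-1}\rho(h)A$ and $A'^{-1}\rho(h')A'$ equal the companion matrix of $\prod_i(t-\lambda_i)$. This matrix is $Y^{-1}\operatorname{diag}(\lambda)Y$, where $Y=(\lambda_i^{j-1})_{i,j}$. Hence
$$\rho(g)=A'ZA^{-1},\qquad Z=Y^{-1}\operatorname{diag}(z_1,\dots,z_d)\,Y,$$
for some nonzero real numbers $z_i$.

The group $\Gamma$ is an HNN extension of $\pi_1(S\setminus h)$ with stable letter $g$. We may therefore deform each $z_i$ continuously to its sign, leaving $\rho$ unchanged on $\pi_1(S\setminus h)$. This is a path of representations into $\mathrm{PSL}_d(\mathbb R)$, so it stays in the Hitchin component. We may thus assume that $z_i=\pm1$, and then $Z^{-1}=Z$.

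By the Cauchy–Binet formula and Jacobi's identity, the $k\times k$ minors of $Z$ are
$$Z_{J,J'}=\sum_{|I|=k}\pm\frac{Y_{I^c,J^c}\,Y_{I,J'}}{\det Y}.$$
The polynomial $Y_{I,J'}$ is divisible by the Vandermonde determinant of $(\lambda_i)_{i\in I}$, and likewise for $I^c$. So each summand is a fixed polynomial in $\lambda$ divided by $\prod_{i\in I,\,j\notin I}(\lambda_i-\lambda_j)$.

All $\lambda_i$ lie in $[1/r,r]$, so $\|\Lambda^kZ^{\pm1}\|\le C_1\mathcal D_k(h)$. Since $A^{\pm1}$ and $A'^{\pm1}$ are bounded,
$$e^{\ell_k(g)}\le\|\Lambda^k\rho(g)\|\,\|\Lambda^k\rho(g)^{-1}\|\le C_2\,\mathcal D_k(h)^2 .$$
This proves Theorem D. ∎
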